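# The optimal signature bound for the doubly slice genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orson and Powell proved that the doubly slice genus of a knot is at least the absolute value of every Levine–Tristram signature. We prove a stronger bound β, built from partial sums of the higher signatures at roots of the Alexander polynomial. It can be sharp and arbitrarily large on slice knots whose signature function vanishes identically. We also prove that β is optimal. It is the best bound obtainable from these signatures, and the best bound obtainable from the integral Seifert form that scales linearly under repeated connected sum.

## 1. Introduction

A closed surface in $S^4$ is *unknotted* if it bounds a handlebody. The *doubly slice genus* $g_{ds}(K)$ is the least genus of a locally flat unknotted surface meeting the equator $S^3$ transversely in the knot $K$ [LM]. Write $g_{ds}^{sm}$ for the smooth version. Both are subadditive under connected sum, and $2g_4\le g_{ds}\le g^{sm}_{ds}\le 2g_3$, where $g_4$ is the topological slice genus.

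A *Seifert matrix* is a square integer matrix $V$ with $\det(V-V^T)=1$. We write $NV$ for its $N$-fold block sum, and put
$$H_V(t)=(1-t)V+(1-t^{-1})V^T.$$

### Previous results

The main theorem of Orson and Powell [OP] states that, if $V$ is a Seifert matrix of $K$, then
$$g_{ds}(K)\ \ge\ \max_{\omega\in S^1\setminus\{1\}}|\operatorname{sign}H_V(\omega)|.\tag{1}$$
Conway and Orson [CO] extended this to links. To my knowledge, (1) is still the best abelian signature bound for knots that does not pass through $g_4$. The other relevant results are as follows.

* Any bound on $2g_4$ is a bound on $g_{ds}$. Taylor [Ta] characterised the best such bound coming from the Seifert form. Livingston [Li] gave a computable one, which combines signatures and their jumps at Galois conjugate points. These bounds vanish on slice knots.
* Doubly slice knots have hyperbolic Seifert forms [Su]. The resulting obstructions [St, Le, Or] can show that $g_{ds}\ge1$.
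* Chen [Ch] and Kim and Kim [KK] gave bounds from Casson–Gordon invariants and $L^2$-signatures. These are not determined by the Seifert form, and are complementary to the results here.

### New results

Let $\mathbb T=\{e^{i\theta}:0<\theta<\pi\}$. For $\omega\in\mathbb T$, the matrix $H_V(\omega e^{is})$ is Hermitian over $\mathbb C[[s]]$, where $\bar s=s$. It is congruent to a diagonal matrix with entries $\varepsilon_is^{k_i}$, where $\varepsilon_i=\pm1$. Define
$$\sigma_j(K,\omega)=\sum_{i:\,k_i=j}\varepsilon_i,\qquad \tau_k=\sigma_k+\sigma_{k-2}+\sigma_{k-4}+\cdots,$$
with $\sigma_j=0$ for $j<0$. These are knot invariants (§3), and we use the same notation with $V$ in place of $K$. The number $\sigma_0$ is the Levine–Tristram signature. Up to sign conventions, the $\sigma_j$ with $j\ge1$ are the signatures of the Blanchfield form studied in [Le]. Put
$$\beta(K)=\max\big(|\tau_k(K,\omega)|+|\tau_{k-1}(K,\omega')|\big).$$
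The maximum is over all $k\ge0$ and all algebraic $\omega,\omega'\in\mathbb T$ with the same minimal polynomial over $\mathbb Q$. We allow $\omega=\omega'$.

**Theorem A.** *Every knot satisfies $g_{ds}(K)\ge\beta(K)$.*

The terms with $k=0$ give exactly (1). The one-sided limits of the signature function at $\omega$ are
$$\sum_j\sigma_j\ \ \text{(from the right)},\qquad \sum_j(-1)^j\sigma_j\ \ \text{(from the left)}.\tag{2}$$
So for large $k$, the numbers $\tau_k$ and $\tau_{k-1}$ are the averaged signature and half the jump, in some order. Those terms recover Livingston's bound. The intermediate terms are new.

The next two theorems show that the bound cannot be improved.

**Theorem B.** *For every knot $K$ there is a knot $J$ with $\sigma_j(J,\omega)=\sigma_j(K,\omega)$ for all $j$ and $\omega$, and with $g_{ds}(J)=g_{ds}^{sm}(J)=\beta(K)$.*

**Theorem C.** *For every Seifert matrix $V$ there is a constant $C$ with the following property. For every $N\geq 1$, some knot $J_N$ with Seifert matrix $NV$ satisfies*
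$$N\beta(V)\le g_{ds}(J_N)\le g^{sm}_{ds}(J_N)\le N\beta(V)+C.$$

Dividing by $N$ gives the following.

**Corollary D.** *Among all lower bounds $b$ for $g_{ds}^{sm}$ that depend only on the S-equivalence class of the Seifert matrix and satisfy $b(\#^NK)=Nb(K)$, the largest is $\beta$.*

Section 7 contains these applications, for suitable chiralities of the knots.

* We have $g_{ds}(\#^N(3_1\#8_{20}))=3N$. Both (1) and $2g_4$ give only $2N$.
* The slice knot $\#^N(3_1\#8_{10})$ has identically zero signature function, but $g_{ds}\ge N$.
* A 3-adic version of Theorem A gives $g_{ds}(9_{48})\ge3$. This improves a lower bound in the tabulation [KS], none of whose lower bounds is improved by (1).

## 2. The defect of a Seifert form

Let $X$ be a bilinear form on a lattice $L$. A sublattice is *isotropic* if $X$ vanishes identically on it. The *defect* $\delta(X)$ is the least corank of a direct summand of $L$ of the form $U_+\oplus U_-$, with $U_+$ and $U_-$ both isotropic. This is a two-sided analogue of Taylor's invariant. The next proof extends Sumners' argument for genus zero.

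**Proposition 2.1.** *Every knot $K$ has a Seifert matrix $V$ with $\delta(V)\le g_{ds}(K)$.*

*Proof.* Let $\mathcal H\subset S^4$ be a handlebody of genus $g=g_{ds}(K)$ whose boundary has cross-section $K$. By transversality [FQ, §§9.3, 9.5], we may assume that $\Sigma=\mathcal H\cap S^3$ is an oriented surface with boundary $K$, possibly with closed components. Let $H_1(\Sigma)$ have rank $2n$.

The equator cuts $\mathcal H$ into pieces $\mathcal H_\pm$. It cuts $\partial\mathcal H$ into surfaces $G_\pm$ of genera $g_\pm$, where $g_++g_-=g$. Put
$$U_\pm=\ker\big(i_\pm:H_1(\Sigma)\to H_1(\mathcal H_\pm)\big).$$
Two classes in $U_+$ bound 2-chains in $\mathcal H_+$. Pushing one chain off $\mathcal H$ in the normal direction makes them disjoint. Hence $U_+$ is isotropic for the Seifert form, and likewise so is $U_-$.

We have $H_1(\partial\mathcal H_\pm)=H_1(\Sigma)\oplus H_1(G_\pm)$. By duality, the kernel of its map to $H_1(\mathcal H_\pm)$ has rank $n+g_\pm$. Therefore $\operatorname{rank}U_\pm\ge n-g_\pm$.

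The Mayer–Vietoris sequence
$$0\to H_1(\Sigma)\xrightarrow{(i_+,i_-)}H_1(\mathcal H_+)\oplus H_1(\mathcal H_-)\to\mathbb Z^g$$
shows that $(i_+,i_-)$ is split injective and that $H_1(\mathcal H_\pm)$ is torsion-free. Thus $U_+\cap U_-=0$, and each $U_\pm$ is a summand.

Suppose that $u_\pm\in U_\pm$ and that $u_++u_-$ is divisible by a prime $p$. Then $(i_+,i_-)(u_+)=(0,i_-(u_++u_-))$ is divisible by $p$, so $u_+\in pU_+$. Likewise $u_-\in pU_-$. Hence $U_+\oplus U_-$ is a summand, and its corank is at most $g$.

Finally, tube the closed components of $\Sigma$ one at a time to the component with boundary. A tube can leave that component on either side, by passing around $K$, so orientations can be respected. Tubing distinct components changes neither $H_1$ nor the Seifert form. ∎

## 3. The lower bound

Let $\mathcal O$ be a discrete valuation ring with an involution, possibly trivial. Assume that $2$ is a unit and that there is a uniformiser $\pi=\bar\pi$. Let $F$ be the fraction field and $E$ the residue field.

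A Hermitian form $h$ on a finitely generated free $\mathcal O$-module $L$ can be diagonalised, by repeatedly splitting off a vector whose square has minimal valuation. Thus
$$h\cong h_0\oplus\pi h_1\oplus\pi^2h_2\oplus\cdots\oplus(\text{zero form}),$$
with each $h_j$ unimodular. The reduction of $h_j$ modulo $\pi$ is the nondegenerate quotient of the form $\pi^{-j}h \bmod\pi$ on $\{v:h(v,L)\subset\pi^j\mathcal O\}$. So its isometry class is an invariant of $h$, and **depends only on $h$ modulo $\pi^{j+1}$**.

Let $w_j$ be the class of this reduction in the Witt group of Hermitian forms over $E$. Write $|w|$ for the least dimension of a form representing a Witt class $w$. Put
$$c_k=w_k+w_{k-2}+\cdots,\qquad \|h\|_k=|c_k|+|c_{k-1}|,$$
where $c_{-1}=0$. The first lemma is the standard residue argument from Springer's theorem.

**Lemma 3.1.** *Suppose that $h=h_0\oplus\dots\oplus\pi^kh_k$ has rank $r$, and that $h\otimes F$ has an isotropic subspace of dimension $d$. Then $\|h\|_k\le r-2d$.*

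*Proof.* Rescale the basis vectors by powers of $\pi$. This gives a lattice $L_0\oplus L_1$ with form $f_0\oplus\pi f_1$, where the reductions of $f_0,f_1$ represent $c_k,c_{k-1}$ in some order. Intersect the isotropic subspace with this lattice and reduce modulo $\pi$. We obtain a $d$-dimensional subspace $P\subset L_0/\pi\oplus L_1/\pi$.

The projection of $P$ to $L_0/\pi$ is isotropic for $f_0$. The kernel of that projection is isotropic for $f_1$, because its elements have lifts of the form $(\pi v_0,v_1)$. So the Witt indices of the two reductions sum to at least $d$. ∎

**Theorem 3.2.** *Suppose that $L$ has a summand $U_+\oplus U_-$ of corank $g$, with both $U_\pm$ isotropic for $h$. Then $\|h\|_k\le g$ for all $k\ge0$.*

*Proof.* Choose bases of $U_\pm$ that put the pairing $U_+\times U_-\to\mathcal O$ in Smith normal form, and extend them to a basis of $L$. Replace each Smith entry divisible by $\pi^{k+1}$, and its conjugate entry, by zero. This does not change $\|h\|_k$. Let $a$ be the number of nonzero Smith entries that remain.

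Write $L=T\perp T'$, where $T$ carries $h_0\oplus\dots\oplus\pi^kh_k$ and the form on $T'$ is divisible by $\pi^{k+1}$. Let $r=\operatorname{rank}T$. We make two estimates.

First, $U_+$ and all but $a$ of the basis vectors of $U_-$ span an isotropic submodule of corank $g+a$ in $L$. It meets $T$ in rank at least $r-g-a$. By Lemma 3.1,
$$\|h\|_k\le 2g-(r-2a).\tag{3}$$

Second, let $M$ be the span of the $2a$ basis vectors belonging to the nonzero Smith entries. It is an orthogonal sum of planes $\pi^j\begin{pmatrix}0&1\\1&0\end{pmatrix}$ with $j\le k$. Let $h'$ be the form on $M$ pulled back from $T$ along the projection $M\to T$. Then $h'\equiv h|_M \bmod \pi^{k+1}$. So $h'$ is nondegenerate, has all exponents at most $k$, and has all $w_j=0$.

The graph of the projection is an isotropic submodule of rank $2a$ for $h|_T\oplus-h'$. Lemma 3.1 gives
$$\|h\|_k=\big\|\,h|_T\oplus-h'\,\big\|_k\le(r+2a)-4a=r-2a.\tag{4}$$
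Adding (3) and (4) proves the theorem. ∎

Throughout the paper, let $x=2-t-t^{-1}$. This function maps $\mathbb T$ diffeomorphically onto $(0,4)$ and increases with $\theta$. We apply Theorem 3.2 in three settings.

* **(a)** $\mathcal O=\mathbb C[[s]]$ and $h=H_V(\omega e^{is})$. Here $w_j=\sigma_j(V,\omega)$.
* **(b)** $\mathcal O$ is the localisation of $\mathbb Q[t^{\pm1}]$ at the minimal polynomial of an algebraic $\omega\in\mathbb T$, and $h=H_V(t)$. We take $\pi=q(x)$, where $q$ is the minimal polynomial of $x(\omega)$. This is a uniformiser because $[\mathbb Q(\omega):\mathbb Q(x(\omega))]=2$.
* **(c)** $\mathcal O=\mathbb Z_{(p)}$ for an odd prime $p$, with $\pi=p$ and $h=V+V^T$.

**Corollary 3.3.** *In each setting the $w_j$ are invariants of $K$, and $g_{ds}(K)\ge|c_k|+|c_{k-1}|$ for all $k\geq 0$.*

*Proof.* An elementary enlargement of $V$ adds two basis vectors. One of them is isotropic for $h$, is orthogonal to the old lattice, and pairs with the other by a unit. So $h$ changes by adding a unimodular hyperbolic plane. Hence the $w_j$ are invariant under S-equivalence. Now apply Theorem 3.2 to the matrix supplied by Proposition 2.1. ∎

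*Proof of Theorem A.* Use setting (b). For each conjugate $\omega'\in\mathbb T$ of $\omega$, the substitution $t\mapsto\omega'e^{is}$ embeds $\mathcal O$ in $\mathbb C[[s]]$ and respects the involutions. It sends $\pi$ to $\lambda s+O(s^2)$ with $\lambda$ real and nonzero. So the signature of $c_k$ under the embedding $E\to\mathbb C$, $t\mapsto\omega'$, is $(\operatorname{sgn}\lambda)^k\tau_k(K,\omega')$.

Thus $|c_k|\ge|\tau_k(K,\omega')|$ for every $k$ and every such $\omega'$. Corollary 3.3 finishes the proof. ∎

This argument also shows that
$$\tau_k(K,\omega)\equiv\tau_k(K,\omega')\pmod 2\quad\text{when $\omega,\omega'\in\mathbb T$ are Galois conjugate.}\tag{5}$$

## 4. Realising the defect by a knot

**Proposition 4.1.** *Every Seifert matrix $V$ is a Seifert matrix of a knot $J$ with $g^{sm}_{ds}(J)\le\delta(V)$.*

Together with Proposition 2.1, this shows that the minimum of $g_{ds}$ over an S-equivalence class equals the minimum of $\delta$ over that class. The proof needs a normal form.

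**Lemma 4.2.** *Let $L$ be a unimodular symplectic lattice, and let $M=U_+\oplus U_-$ be a summand with both $U_\pm$ isotropic. Then $(L,U_+,U_-)$ is an orthogonal sum of triples of the following types.*

1. *$L$ has symplectic basis $e,f$, with $U_+\in\{0,\langle e\rangle\}$ and $U_-\in\{0,\langle f\rangle\}$.*
2. *$L$ has symplectic basis $e_1,f_1,e_2,f_2$, with $U_+=\langle e_1\rangle$ and $U_-=\langle df_1+e_2\rangle$ for some $d\ge2$.*

*Proof.* We induct on $\operatorname{rank}L=2n$. If $M$ is isotropic, extend bases of $U_\pm$ to a symplectic basis. Otherwise choose bases $a_i$ of $U_+$ and $b_j$ of $U_-$ in which the pairing is diagonal and $d=a_1\cdot b_1>0$ divides every entry. If $d=1$, split off $\langle a_1,b_1\rangle$.

Suppose $d\ge2$. Then $m=\operatorname{rank}M\le n$, since $M$ is isotropic modulo a prime dividing $d$. Choose $f$ with $a_1\cdot f=1$ that is orthogonal to the other basis vectors of $M$. We claim that some $f_1\in f+M^\perp$ is primitive in $L/M$.

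Let $Y$ be the image of $M^\perp$ in $L/M$. Over $\mathbb Q$, and modulo any prime not dividing $d$, it spans a subspace of dimension at least $(2n-m)-(m-2)\ge2$. Modulo a prime dividing $d$, the vector $f$ is nonzero in $L/M$, because $M$ is then isotropic.

Choose coordinates on $L/M$ in which $Y$ contains $(y_1,0,0,\dots)$ and $(0,y_2,0,\dots)$, with $y_2\neq0$ and $Y\subset y_1(L/M)$. The coordinates $x_i$ of $f$ then satisfy $\gcd(y_1,x_1,x_2,\dots)=1$. Add a multiple of $y_2$ to make $x_2\ne0$. Then add a multiple of $y_1$ to make $x_1$ coprime to $\gcd(x_2,x_3,\dots)$. This proves the claim.

Put $e_1=a_1$ and $e_2=b_1-df_1$. The vectors $e_1,f_1,e_2$ and the $a_i,b_j$ with $i,j\ge2$ form a basis of the summand $M\oplus\mathbb Zf_1$. Choose $f_2$ with $e_2\cdot f_2=1$ that is orthogonal to the rest of this basis. Then $\langle e_1,f_1,e_2,f_2\rangle$ is of type 2 and is orthogonal to the remaining $a_i,b_j$. Split it off. ∎

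*Proof of Proposition 4.1.* Choose $U_\pm$ realising $\delta(V)$. They are also isotropic for the symplectic form $V-V^T$.

**Step 1: curves.** We construct a surface $\Sigma$ with one boundary component and intersection form $V-V^T$, carrying:

* disjoint simple closed curves $a_i$ representing a basis of $U_+$;
* disjoint simple closed curves $b_j$ representing a basis of $U_-$;
* disjoint proper *dual arcs*, one for each of these curves, meeting that curve once and missing all the others.

By taking boundary connected sums, it suffices to treat the two types in Lemma 4.2. For type 1, use the standard curves on a one-holed torus.

For type 2, take the curves $a=\{(\theta,0)\}$ and $b=\{(\theta,d\theta+\frac12)\}$ in $\mathbb R^2/\mathbb Z^2$. Remove small discs about $(0,\frac14)$ and $(0,\frac34)$. The two remaining pieces of the circle $\{0\}\times \mathbb R/\mathbb Z$ are dual arcs. Join the two boundary circles by a band, obtaining a surface of genus two. The dual arcs show that $a,b$ span a summand of its homology, and $a\cdot b=\pm d$. By Lemma 4.2, this is the triple of type 2.

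**Step 2: the embedding.** Embed $\Sigma$ in $S^3$ with Seifert form $V$, by the usual twisting and clasping of bands. We modify the embedding so that $\bigcup a_i$ becomes an unlink.

Cut $\Sigma$ into discs along the arcs dual to the $a_i$ and along further arcs missing the $a_i$. This presents $\Sigma$ as a union of discs and bands. Each $a_i$ consists of the core of its own band $B_i$ and an arc $\gamma_i$ in a disc. Let $\Sigma_0$ be the complement of the $B_i$, so that $H_1(\Sigma)=U_+\oplus H_1(\Sigma_0)$.

Keep $\Sigma_0$ fixed. Re-embed each $B_i$ along a small normal push-off of $\gamma_i$, twisted so that $a_i$ has framing zero. Now $\bigcup a_i$ is an unlink. The Seifert form is unchanged on $U_+$ and on $H_1(\Sigma_0)$.

Clasping $B_i$ with a band $B$ of $\Sigma_0$ changes both Seifert pairings of $a_i$ with $w\in H_1(\Sigma_0)$ by plus or minus the number of times $w$ crosses $B$. Such clasps therefore restore the form $V$. They do not change the link type of $\bigcup a_i$, since these curves do not cross $B$.

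Now do the same for the $b_j$. This does not move the $a_i$, which miss the arcs dual to the $b_j$. So both systems are zero-framed unlinks.

**Step 3: the handlebody.** Write $S^4=D^4_-\cup (S^3\times[-1,1])\cup D^4_+$. Start with $\Sigma\times[-1,1]$. Attach three-dimensional 2-handles along the $a_i\times\{1\}$ in $D^4_+$, and along the $b_j\times\{-1\}$ in $D^4_-$. These handles embed smoothly and disjointly, because the links are zero-framed unlinks.

Each 2-handle cancels the 1-handle of $\Sigma\times[-1,1]$ whose cocore is its dual arc times $[-1,1]$. The result is therefore a handlebody of genus $\delta(V)$. Its boundary meets $S^3\times\{0\}$ in $J=\partial\Sigma$. ∎

## 5. Proof of Theorem B

By Proposition 4.1 and Theorem A, it suffices to prove the following.

**Proposition 5.1.** *For every Seifert matrix $V$ there is a Seifert matrix $V'$ with the same signatures $\sigma_j(\cdot,\omega)$ and with $\delta(V')\le\beta(V)$.*

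We first build a symmetric matrix $A$ over $\mathbb Z[x]$, and then convert it into a Seifert matrix. For $\xi\in(0,4)$, define $\sigma_j(A,\xi)$ by diagonalising over $\mathbb R[[x-\xi]]$ with uniformiser $x-\xi$.

A *colouring* of a matrix assigns a colour $+$ or $-$ to some of the basis vectors, in such a way that the vectors of each colour span an isotropic submodule.

### Conversion to a Seifert matrix

**Lemma 5.2.** *Let $A$ be a symmetric matrix over $\mathbb Z[x]$ with $A(0)=\begin{pmatrix}0&I\\I&*\end{pmatrix}$. Suppose it has a colouring with $g$ uncoloured vectors. Then there is a Seifert matrix $V'$ with $\delta(V')\le g$ and $\sigma_j(V',\omega)=\sigma_j(A,x(\omega))$ for all $j,\omega$.*

*Proof.* Put $u=1-t$ and $z=1/u$, so that $u\bar u=x$ and $z+\bar z=1$. For an integer matrix $W$, let
$$P_W=x^{-1}H_W=\bar zW+zW^T.$$
Since $x>0$ on $\mathbb T$, we may compute the $\sigma_j$ using $P_W$.

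Let $D=\operatorname{diag}(zI,I)$ and $W_0=\begin{pmatrix}0&I\\0&0\end{pmatrix}$. The hypothesis on $A(0)$ shows that $D^*AD-P_{W_0}$ is Hermitian over $\mathbb Z[t^{\pm1}]$. This ring has $\mathbb Z$-basis $1,u^r,\bar u^r$ with $r\ge1$. Absorbing the constant part into $W_0$, we obtain
$$D^*AD=P_W+\sum c\,(u^rE_{ab}+\bar u^rE_{ba}).$$
Here $W-W_0$ is a symmetric integer matrix, the $E_{ab}$ are matrix units, and the sum runs over distinct triples $(a,b,r)$ with nonzero integer coefficients $c$. Since $z,\bar z\notin\mathbb Z[t^{\pm1}]$, the given colouring is also a colouring of $W$, and no term of the sum has $a,b$ of the same colour.

For each term of the sum, enlarge $W$ by new basis vectors $e_1,\dots,e_r,f_1,\dots,f_r$. Set $V'(e_i,f_i)=1$ and $V'(f_i,e_i)=0$. The only other new nonzero entries are the following, together with equal transposed entries:
$$V'(a,e_1)=-c,\qquad V'(f_i,e_{i+1})=-1,\qquad V'(f_r,b)=1.$$
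Then $V'-V'^T$ is a standard symplectic matrix. Give all the $e_i$ one colour and all the $f_i$ the other, so that $e_1$ does not share a colour with $a$, and $f_r$ does not share one with $b$. This is a colouring of $V'$, so $\delta(V')\le g$.

The new diagonal block of $P_{V'}$ is $\begin{pmatrix}0&R^*\\R&0\end{pmatrix}$, where $R$ has $z$ on the diagonal and $-1$ just above it. This block is invertible and has signature zero at every point of $\mathbb T$. Since $(R^{-1})_{1r}=u^r$, splitting it off adds exactly $c(u^rE_{ab}+\bar u^rE_{ba})$ to $P_W$. So $P_{V'}$ has the same $\sigma_j$ as $D^*AD$, and hence as $A$. ∎

### Forms with one uncoloured vector

A *strand* is a form over $\mathbb Z[x]$ of the shape
$$\bigoplus_{k=0}^{r-1}m_k\begin{pmatrix}a_k&n_k\\n_k&0\end{pmatrix},\qquad r\geq 1,$$
possibly with one further summand $\langle m_ra_r\rangle$, called its *tail*. We require $m_k(0)=n_k(0)=1$, and $a_r(0)=\pm1$ if there is a tail. With $\ell_k=m_kn_k^2$, we also require
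$$\ell_k\mid m_{k+1},\qquad a_k+a_{k+1}m_{k+1}/\ell_k\in2\mathbb Z[x]\tag{6}$$
whenever the index $k+1$ occurs.

**Lemma 5.3.** *Consider an orthogonal sum of $g$ strands whose tails have values at $x=0$ summing to zero. In some basis it satisfies the hypotheses of Lemma 5.2, with $g$ uncoloured vectors.*

*Proof.* First take a single strand $h$. Let $v_k,y_k$ be the basis of its $k$th block, and let $v_r$ be the basis of its tail if present. Put $p_k=n_kv_k+v_{k+1}$ whenever $v_{k+1}$ exists. Define
$$y_0^*=y_0,\qquad y_{k+1}^*=y_{k+1}-\frac{m_{k+1}n_{k+1}}{\ell_k}\,y_k^*.$$
The $y_k^*$ span an isotropic submodule, and $h(p_k,y_j^*)=\ell_k\delta_{kj}$.

By (6), $h(p_k,p_k)=\ell_ka_k+m_{k+1}a_{k+1}$ is divisible by $2\ell_k$, and $h(p_{k-1},p_k)=m_ka_kn_k$ is divisible by $\ell_{k-1}$. Also $h(p_j,p_k)=0$ for $|j-k|\geq 2$. Hence the vectors
$$p_k^*=p_k-\frac{h(p_k,p_k)}{2\ell_k}\,y_k^*-\frac{h(p_{k-1},p_k)}{\ell_{k-1}}\,y_{k-1}^*$$
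are defined over $\mathbb Z[x]$ and span an isotropic submodule. The last term is omitted for $k=0$. The $y_k^*$, the $p_k^*$ and $v_0$ form a basis. Colour the $y_k^*$ with $+$ and the $p_k^*$ with $-$.

At $x=0$, the pairs $(y_k^*,p_k^*)$ are mutually orthogonal standard hyperbolic planes. Add an integer combination of these vectors to $v_0$ to get a vector $v$ orthogonal to those planes at $x=0$.

If there is no tail, unimodularity shows that the remaining pair $(y_{r-1}^*,\pm v)$ has matrix $\begin{pmatrix}0&1\\1&*\end{pmatrix}$ at $x=0$. If there is a tail, comparing determinants gives $h(v,v)(0)=a_r(0)$.

In the sum of strands, the uncoloured vectors of the strands with tails can therefore be put in pairs $v,v'$ with squares $1,-1$ at $x=0$. Replace each pair by $v+v',v$, whose matrix at $x=0$ is $\begin{pmatrix}0&1\\1&1\end{pmatrix}$. Reordering the basis finishes the proof. ∎

### Proof of Proposition 5.1

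Put $g=\beta(V)$. If $g=0$, all the $\sigma_j$ vanish and we take $V'$ empty. Assume $g>0$, and regard the $\sigma_j$ and $\tau_k$ of $V$ as functions of $\xi=x(\omega)\in(0,4)$.

The normalised Alexander polynomial lies in $\mathbb Z[x]$ and has constant term 1. Call its roots in $(0,4)$ *special*. Let $\mathcal Q$ be the set of its irreducible factors $q$ that have a special root, normalised by $q(0)=1$. Choose an even $r$ larger than every exponent $k_i$ at every special point. We construct $g$ strands with $r$ blocks each. The first $g'=2\lfloor g/2\rfloor$ strands will have tails.

**Step 1: distributing the signatures.** Fix $q\in\mathcal Q$. For $0\le k\le r+1$, let $N_k$ be the maximum of $|\tau_k(\xi)|$ over the special roots $\xi$ of $q$. By the definition of $\beta$, we have $N_k+N_{k+1}\le g$.

We have $N_{r+1}=N_{r-1}$. Also $N_r+N_{r+1}$ is even, by (5) and because $V$ has even size. We may therefore increase $N_r$ by an even number so that $N_r+N_{r+1}=g'$, keeping all the inequalities.

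Choose sets $S_k\subset\{1,\dots,g\}$ of size $N_k$ with $S_k\cap S_{k+1}=\emptyset$. For example, take initial segments for even $k$ and final segments for odd $k$. Relabel so that $S_r\cup S_{r+1}=\{1,\dots,g'\}$. By (5), for each special root $\xi$ of $q$ there are signs $\varepsilon_{k,i}(\xi)$ with
$$\sum_{i\in S_k}\varepsilon_{k,i}(\xi)=\tau_k(\xi).$$

Make these choices for every $q\in\mathcal Q$. In strand $i$, let $m_k$ and $n_k$ be the products of powers of elements of $\mathcal Q$ in which $q$ has exponents
$$(k,1)\ \text{ if } i\in S_k,\qquad (k+1,0)\ \text{ if } i\notin S_k.$$
Use the same rule for $m_r$ when $i\le g'$. Since consecutive sets $S_k$ are disjoint, $\ell_k\mid m_{k+1}$.

**Step 2: the tails.** Just to the right of a special point $\xi$, we want the $i$th tail to have sign $\varepsilon_{r,i}(\xi)$ or $\varepsilon_{r+1,i}(\xi)$, whichever is defined. Its order of vanishing then prescribes its sign just to the left of $\xi$.

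The prescribed signs sum to $\tau_r+\tau_{r+1}$ on the right and to $\tau_r-\tau_{r+1}$ on the left. By (2), these are the values of the signature function of $V$ on the adjacent intervals. So between consecutive special points, equally many tails must change from $+$ to $-$ as from $-$ to $+$.

For each such interval, choose an integer polynomial with constant term 1 whose only positive root is simple and lies in that interval. (Similar auxiliary polynomials are used in [CL].) One can take $1+ax-bx^2$ with $a,b>0$, since its positive root tends to $a/b$ as $a,b\to\infty$ with fixed ratio.

In strand $i\le g'$, let $a_r$ be the product of these polynomials over the intervals where its tail must change sign, multiplied by the sign prescribed to the left of the first special point. The tails now have all the prescribed signs. Their values at 0 sum to zero, because the signature function vanishes near $t=1$.

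**Step 3: the blocks.** In strand $i$, choose $a_{r-1},\dots,a_0$ in this order. Condition (6) prescribes at most the class of $a_k$ modulo 2. We also require that, whenever $i\in S_k$ for the factor vanishing at a special point $\xi$, we have $a_k(\xi)\ne0$ and $m_ka_k$ has sign $\varepsilon_{k,i}(\xi)$ just to the right of $\xi$.

By interpolation, some integer polynomial has the required signs at these finitely many points. Add a large even multiple of it to a representative of the required class modulo 2.

**Step 4: verification.** Let $A$ be the sum of the strands.

At a non-special point, each block is nonsingular with signature zero. Any tails that vanish there have simple zeros, half increasing and half decreasing. So $\sigma_0(A)$ equals the signature function of $V$, and $\sigma_j(A)=0$ for $j\ge1$, as required.

Now let $\xi$ be special. If $i\notin S_k$, the $k$th block of strand $i$ is $(x-\xi)^{k+1}$ times a unimodular hyperbolic plane, and contributes nothing. If $i\in S_k$, the block diagonalises as $\langle m_ka_k,\,-m_kn_k^2/a_k\rangle$. It contributes $\varepsilon_{k,i}$ to $\sigma_k$ and $-\varepsilon_{k,i}$ to $\sigma_{k+2}$. The tails contribute $\tau_r$ to $\sigma_r$ and $\tau_{r+1}$ to $\sigma_{r+1}$. Thus
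$$\sigma_j(A,\xi)=\tau_j(\xi)-\tau_{j-2}(\xi)=\sigma_j(\xi)$$
for $j\le r+1$, and both sides vanish for larger $j$. Lemmas 5.3 and 5.2 now produce $V'$. ∎

## 6. Proof of Theorem C

We must pass from a matrix with the same signatures as $V$ to multiples of $V$ itself.

**Lemma 6.1.** *The defect is subadditive under block sum and satisfies $\delta(-X)=\delta(X)$. Moreover:*

1. *Restricting a form to a summand of corank $c$ changes its defect by at most $c$.*
2. *For all forms $X$ and $Z$, we have $\delta(Z\oplus X)\le\delta(Z\oplus-X)+2\delta(X)$.*
3. *For every Seifert matrix $V$, we have $\delta(V\oplus-V)=0$.*

*Proof.* The first assertions are clear.

For part 1, a pair $U_\pm$ for the restriction is also a pair for the whole form, and its corank increases by $c$. Conversely, intersecting a pair with the summand lowers each of the two ranks by at most $c$, and lowers the ambient rank by $c$.

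For part 2, let $U_\pm$ realise $\delta(X)$. The map $u_++u_-\mapsto u_+-u_-$ identifies the restrictions of $X$ and $-X$ to $U_+\oplus U_-$. Apply part 1 twice.

Part 3 is the algebraic form of the classical fact that $K\#-K$ is doubly slice. Put $\Omega=V-V^T$ and $\Gamma=\Omega^{-1}V$. Then $\Gamma^T\Omega=\Omega(1-\Gamma)$, so
$$\Gamma^TV\Gamma=\Omega\Gamma^2(1-\Gamma)=(\Gamma-1)^TV(\Gamma-1).$$
Hence $\{(v,v)\}$ and $\{(\Gamma v,\Gamma v-v)\}$ are complementary isotropic sublattices. ∎

**Lemma 6.2.** *If all the signatures $\sigma_j(Y,\omega)$ of a Seifert matrix $Y$ vanish, then $kY$ and $-kY$ are congruent over $\mathbb Z$ for some $k\ge1$.*

*Proof.* **Step 1: over $\mathbb R$.** For $t=e^{i\theta}$ we have $z=\frac12+i\lambda$, where $\lambda=\frac12\cot(\theta/2)$. So
$$P_Y=\tfrac12(Y+Y^T)-i\lambda(Y-Y^T)$$
is a Hermitian pencil in $\lambda$ with invertible leading coefficient.

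We use the classical canonical form for such pencils [LR, Theorem 6.1]. It says that the pencil is congruent, by a constant complex matrix, to a block sum of pencils of two kinds:

* blocks $\begin{pmatrix}0&*\\ *&0\end{pmatrix}$, belonging to pairs of non-real eigenvalues;
* blocks $\pm B_j(\lambda_0)$ with $\lambda_0\in\mathbb R$. Here $B_j(\lambda_0)$ is the $j\times j$ matrix with $\lambda-\lambda_0$ on the antidiagonal, 1 just above the antidiagonal, and zeros elsewhere.

The matrix $B_j(\lambda_0)$ has nullity one at $\lambda_0$ and determinant $\pm(\lambda-\lambda_0)^j$. So it contributes $\pm1$ to $\sigma_j$ at $\lambda_0$, and nothing to any other signature of positive index.

The hypothesis therefore says that for $\lambda_0>0$, the blocks $B_j(\lambda_0)$ and $-B_j(\lambda_0)$ occur equally often. The same holds for $\lambda_0<0$, by complex conjugation. The value $\lambda_0=0$ does not occur, since $\det(Y+Y^T)$ is odd.

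In $B\oplus-B$, the diagonal and antidiagonal are complementary isotropic subspaces. Hence the whole complex space is a direct sum of two subspaces isotropic for $\bar v^TYw$. The real part of this form is $Z=Y\oplus Y$. The real involution $\Theta_0$ acting by $+1$ and $-1$ on the two subspaces satisfies $\Theta_0^TZ=-Z\Theta_0$.

**Step 2: over $\mathbb Q$.** The equation $\Theta^TZ=-Z\Theta$ is linear with rational coefficients. Choose a rational solution $\Theta$ so close to $\Theta_0$ that all eigenvalues of $\Theta^2$ lie within $\frac12$ of 1. Every element $a$ of the commutative algebra $\mathcal A=\mathbb Q[\Theta^2]$ satisfies $a^TZ=Za$.

The quotient of $\mathcal A$ by its nilradical is a product of number fields. In each factor, $\Theta^2-\frac14$ is nonzero and is positive at every real place, so it is a sum of squares. Every unipotent element of $\mathcal A$ is a square. Hence $\Theta^2-\frac14$ is a sum of squares in $\mathcal A$.

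**Step 3: over $\mathbb Z$.** Multiply this relation by $D^2$, where $D$ is a positive even integer clearing all denominators. Add $D^2/4-1$ copies of $1^2$. With $\Psi=D\Theta$, we obtain
$$\Psi^2-1=a_1^2+\dots+a_m^2,$$
where $\Psi$ and the $a_i\in\mathcal A$ are commuting integer matrices.

The matrices
$$\gamma_i=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(i-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I_2^{\otimes(m-i)}$$
are symmetric, square to 1, and anticommute. Put $T_\pm=\sum_i\gamma_i\otimes a_i\pm I\otimes\Psi$. Then
$$T_-T_+=-1,\qquad T_+^T(I\otimes Z)=(I\otimes Z)T_-.$$
So $T_+$ is invertible over $\mathbb Z$, and $T_+^T(I\otimes Z)T_+=-(I\otimes Z)$. Take $k=2^{m+1}$. ∎

*Proof of Theorem C.* Write $\beta=\beta(V)$, and take $V'$ from Proposition 5.1. Apply Lemma 6.2 to $V\oplus-V'$. With $X=kV$ and $X'=kV'$, it gives
$$X\oplus-X'\cong-X\oplus X'.$$
Since $\delta(X')\le k\beta$, part 2 of Lemma 6.1 shows that, for any form $Z$,
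$$\delta(Z\oplus X\oplus-X')=\delta(Z\oplus-X\oplus X')\le\delta(Z\oplus-X\oplus-X')+2k\beta.$$
The summand $-X'$ appears at both ends, so it can be reused to change the signs of $M$ copies of $X$ in turn. By part 3 of Lemma 6.1,
$$\delta(2MX\oplus-X')\le\delta(MX\oplus-MX\oplus-X')+2Mk\beta\le(2M+1)k\beta.$$
Deleting $-X'$ raises the defect by at most its rank. Writing $N=2Mk+N_0$ with $0\le N_0<2k$, we conclude that
$$\delta(NV)\le N\beta+C,\qquad C=k\beta+k\operatorname{size}(V')+2k\operatorname{size}(V).$$
Proposition 4.1 supplies $J_N$. The lower bound follows from Theorem A, since $\beta(NV)=N\beta$. ∎

## 7. Examples

Let $\zeta=e^{i\pi/3}$, a root of $\phi=t^2-t+1$. Standard data on named knots are as in [KI]. Take the trefoil $3_1$ with signature $+2$. By (2), it has $\sigma_0=\sigma_1=1$ at $\zeta$.

**Example 7.1 (exact values).** The knot $8_{20}$ is slice and has Alexander polynomial $\phi^2$. By [OP], it has $g_{ds}^{sm}=1$ and, for a suitable chirality, $\sigma_0(\zeta)=1$. By (2), $\sigma_1(\zeta)=0$.

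So $K=(\#^a3_1)\#(\#^b8_{20})$ has $\tau_0=a+b$ and $\tau_1=a$ at $\zeta$. Theorem A and subadditivity give
$$g_{ds}(K)=g_{ds}^{sm}(K)=2a+b.$$
In comparison, (1) gives $\max(2a,a+b)$, and $2g_4(K)=2a$.

**Example 7.2 (vanishing signature function).** The knot $8_{10}$ has Alexander polynomial $\phi^3$ and cyclic Alexander module, and it is concordant to a trefoil. Choose the chirality with signature $-2$. Its only positive exponent at $\zeta$ is 3, so (2) gives $\sigma_0=\sigma_3=-1$ there.

The knot $R=3_1\#8_{10}$ is slice, and its signature function vanishes on the whole circle, including at $\zeta$. But $\tau_1(R,\zeta)=1$, so $g_{ds}(\#^NR)\ge N$.

**Example 7.3 (every $\tau_k$ is needed).** For $k\ge1$, apply Lemma 5.2 and Proposition 4.1 to
$$(1-x)^k\begin{pmatrix}0&1-x\\1-x&1\end{pmatrix},$$
with only the first vector coloured. This gives a knot $R_k$ with $g^{sm}_{ds}(R_k)\le1$, so $R_k$ is smoothly slice. We have $\tau_k(R_k,\zeta)=\pm1$, while $\tau_j$ vanishes identically for every $j\ne k$. Hence
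$$g_{ds}(\#^NR_k)=g^{sm}_{ds}(\#^NR_k)=N,$$
although both (1) and $2g_4$ give zero.

**Example 7.4 (the knot $9_{48}$).** Setting (c) detects information that signatures miss; compare the linking form bounds for the $\mathbb Z$-slice genus in [FL]. The knot $9_{48}$ is the Montesinos knot with Conway notation $21,21,21-$, and it has slice genus 1.

Up to orientation, its double branched cover bounds the star-shaped plumbing with central weight 2 and three leaves of weight 3. Over $\mathbb Z_{(3)}$, the plumbing form diagonalises as
$$\langle 2,\ \tfrac52,\ 3\cdot\tfrac45,\ 9\cdot\tfrac14\rangle.$$
For a Seifert matrix $V$ of size $2n$, the matrix $V+V^T$ presents the same linking form up to sign. Therefore
$$V+V^T\cong h_0\oplus\langle3a\rangle\oplus\langle9b\rangle,\qquad ab\equiv-1\pmod3,$$
where $h_0$ is unimodular of rank $2n-2$.

The integer $(-1)^n\det(V+V^T)=\Delta_K(-1)$ is congruent to 1 modulo 4, so it equals $-27$. It follows that $(-1)^{n-1}\det h_0\equiv ab\equiv-1\pmod 3$. Thus $h_0$ is not hyperbolic modulo 3, and $|w_0|=2$. Since $|w_1|=1$, Corollary 3.3 with $k=1$ gives
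$$g_{ds}(9_{48})\ge3.$$
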